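\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{On the stability of the unmodified projector-splitting integrator for hyperbolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The projector-splitting integrator for dynamical low-rank approximation contains a substep that runs backward in time and reverses the numerical viscosity of the spatial discretization. For hyperbolic problems, stability under the classical CFL condition has so far been obtained by changing this substep, which triples the viscosity. In this paper we show that no change is needed. If the substeps are solved exactly, or by a sufficiently accurate explicit method, the original integrator is $L^2$-stable for all ranks and data whenever the forward Euler method is $L^2$-stable for the full linear problem. It suffices to impose this condition on the two forward substeps, and then the CFL constant $1$ cannot be raised to $9/8$. For a family of $\theta$-methods we determine the exact stability limit, which for Crank--Nicolson substeps is the classical CFL condition. We also show that Fourier modes do not detect these limits, and that for general dissipative problems the integrator can blow up for every small step size. For such problems we give an unconditionally stable second-order variant.
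\end{abstract}
\end{frontmatter}

\section{Introduction}

Dynamical low-rank approximation (DLRA) \cite{KL} evolves the solution of a large matrix differential equation on a manifold of matrices of fixed rank. The projector-splitting integrator \cite{LO} does so in a way that is robust to small singular values \cite{KLW}, and it is widely used for kinetic equations, see e.g.\ \cite{EL}. It consists of a $K$-step, an $S$-step and an $L$-step. The $S$-step runs backward in time and therefore amplifies whatever the equation or its discretization damps.

Kusch, Einkemmer and Ceruti \cite{KEC} studied this effect for the Lax--Friedrichs discretization of a one-dimensional system with constant coefficients. They showed that the integrator with forward Euler substeps is unstable when it is applied to the discretized problem. They then reversed the sign of the viscosity in the $S$-step and proved that the modified scheme is $L^2$-stable under the classical CFL condition \cite[Theorem~3]{KEC}. The price is a threefold viscosity: a Fourier mode with amplification factor $\lambda$ in the full scheme is multiplied by $|\lambda|^2\lambda$. Zhang and Hu \cite{ZH} kept the sign and treated the same equation with a viscosity proportional to the wave speed. For Euler substeps they proved stability up to the CFL number $1/3$, which is sharp. For second-order substeps they give a single-mode calculation only. For parabolic problems, first-order implicit schemes are known to be unconditionally stable \cite{KNV,ZH}.

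Other methods avoid the backward step. Examples are the unconventional integrator \cite{CL}, step-and-truncate schemes \cite{UZ}, and the variant in which all substeps use one prescribed increment \cite{LO,ZH2}. For the original integrator with exactly solved substeps, which is the method analyzed in \cite{KLW}, we are not aware of a stability result for general hyperbolic discretizations.

We address three questions.
\begin{enumerate}
\item Does the backward step have to be modified in order to retain the classical CFL condition? It does not. Theorem~\ref{th:main} proves stability of the original integrator for every linear discretization on which forward Euler is a contraction. This allows several dimensions, variable coefficients, boundaries and scattering, and it adds no viscosity.
\item Is this condition necessary, and does a Fourier analysis predict it? For Crank--Nicolson substeps it is sharp (Theorem~\ref{th:theta}). For exact substeps its constant is optimal up to a factor $9/8$ or $2$, depending on how the condition is posed (Theorem~\ref{th:sharp}). In both cases every Fourier mode is stable for every step size.
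\item What happens if the discretization is merely dissipative? Then no step size restriction guarantees stability (Theorem~\ref{th:blowup}). A modified integrator, however, is of second order and unconditionally stable (Theorem~\ref{th:uncond}).
\end{enumerate}
Our main tool is a quadratic functional that is passed from the $K$-step to the $S$-step. The proofs in \cite{ZH} also use an intermediate functional, namely a combination of the $L^2$ and $H^1$ norms. Ours contains an additional term that involves the adjoint operator. This reduces the nonlinear problem to three inequalities for a single contraction. We prove two of them by writing them as sums of squares, in the manner of Agler's hereditary calculus \cite{Agler}.

Section~\ref{sec:background} fixes the notation. Exact and explicit substeps are analyzed in Section~\ref{sec:exact}, and $\theta$-methods in Section~\ref{sec:theta}. Section~\ref{sec:limits} contains the counterexamples, and Section~\ref{sec:uncond} the unconditionally stable variant.

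\section{Background}\label{sec:background}

\subsection{Discretization of the full problem}

We consider a semi-discrete problem $\dot u=F(u)$, where $F$ is a linear operator on $\R^{N_x\times N_v}$. We write $\ip{\cdot}{\cdot}$ for the Frobenius inner product, and $\|\cdot\|$ for the Frobenius norm and the induced operator norm. As in \cite{KEC}, a scheme is called \emph{$L^2$-stable} if $\|u^{n+1}\|\le\|u^n\|$ for all data. All stability proofs concern a single step, so $F$ may change from one step to the next.

Let $G=-\Delta t\,F$. The problem is \emph{dissipative} if $\ip{x}{Gx}\ge0$ for all $x$. We say that it has \emph{CFL number at most $\nu$} if
\begin{equation}\label{eq:cfl}
\|I-G/\nu\|\le1 .
\end{equation}
Thus $\nu=1$ means that the forward Euler method with step size $\Delta t$ is $L^2$-stable for the full problem. Condition \eqref{eq:cfl} remains valid if $\nu$ is increased. Applied to $G$ and to its adjoint, it gives
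\begin{equation}\label{eq:circle}
\|Gx\|^2\le2\nu\ip{x}{Gx},\qquad \|G^*x\|^2\le2\nu\ip{x}{Gx}.
\end{equation}

As an example, take $\partial_tu+A\partial_xu=0$ with a symmetric matrix $A$ of spectral radius $\lambda_{\max}$. Let $T$ be the periodic shift, $M=I-(T+T^{-1})/2$ and $B=(T-T^{-1})/2$. The Lax--Friedrichs discretization of \cite{KEC} is
\begin{equation}\label{eq:LF}
Gu=Mu+\frac{\Delta t}{\Delta x}BuA .
\end{equation}
It satisfies \eqref{eq:cfl} with $\nu=1$ if $\lambda_{\max}\Delta t/\Delta x\le1$. The discretization used in \cite{ZH}, which we call the Rusanov scheme, is
\begin{equation}\label{eq:Rusanov}
Gu=\frac{\Delta t}{\Delta x}\left(\lambda_{\max}Mu+BuA\right).
\end{equation}
It satisfies \eqref{eq:cfl} with $\nu=\lambda_{\max}\Delta t/\Delta x$. In both cases one diagonalizes $A$ and obtains a convex combination of shifts.

Condition \eqref{eq:cfl} needs no Fourier structure. It holds whenever $I-G/\nu$ has nonnegative entries with row and column sums at most one. It also holds for finite volume discretizations of Vlasov transport on unstructured meshes with homogeneous inflow \cite[Lemma~4.1]{UZ}. By convexity, the CFL numbers of the terms in a sum add up. Further space dimensions and symmetric scattering terms can therefore be included.

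\subsection{The projector-splitting integrator}

Let $u^n=X^nS^nW^{n,T}$, where $X^n$ and $W^n$ have $r$ orthonormal columns. One step of the integrator \cite{LO} solves the following equations, each over a time $\Delta t$.
\begin{enumerate}
\item \textbf{$K$-step}: Solve $\dot K=F(KW^{n,T})W^n$ starting from $X^nS^n$, and factorize the result as $X^{n+1}\widetilde S$.
\item \textbf{$S$-step}: Solve $\dot S=-X^{n+1,T}F(X^{n+1}SW^{n,T})W^n$ starting from $\widetilde S$, with result $\widehat S$.
\item \textbf{$L$-step}: Solve $\dot L=X^{n+1,T}F(X^{n+1}L)$ starting from $\widehat SW^{n,T}$, and factorize the result as $S^{n+1}W^{n+1,T}$.
\end{enumerate}
If a factor is rank deficient, any orthonormal completion may be used. The substeps take place in the linear spaces
\[
\mathcal K=\{KW^{n,T}\},\qquad \mathcal S=\{X^{n+1}SW^{n,T}\},\qquad \mathcal L=\{X^{n+1}L\},
\]
and $\mathcal S$ is contained in both $\mathcal K$ and $\mathcal L$. Let $P_K,P_S,P_L$ be the orthogonal projections onto these spaces, and let $G_K=P_KG|_{\mathcal K}$, $G_S=P_SG|_{\mathcal S}$ and $G_L=P_LG|_{\mathcal L}$. Then the step reads
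\begin{equation}\label{eq:psi}
y_0=u^n,\qquad y_1=e^{-G_K}y_0\in\mathcal S,\qquad y_2=e^{G_S}y_1,\qquad u^{n+1}=y_3=e^{-G_L}y_2 .
\end{equation}
The \emph{Strang version} is a step of size $\Delta t/2$, followed by a second such step with the roles of rows and columns exchanged.

Compression to a subspace does not increase norms. Hence \eqref{eq:cfl} implies the weaker \emph{substep condition}
\begin{equation}\label{eq:subcfl}
\|I-G_K/\nu\|\le1,\qquad\|I-G_L/\nu\|\le1 ,
\end{equation}
which in turn gives the same bound for $G_S$.

\section{$L^2$-stability analysis for exact and explicit substeps}\label{sec:exact}

\subsection{Stability under the classical CFL condition}

The norm in \eqref{eq:psi} cannot be estimated one substep at a time, because the $S$-step may amplify it by a factor $e^{2\nu}$. We compare the substeps through the following functionals instead. Let
\[
\ell=0.245,\qquad m=0.18,\qquad a=2.13,
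\]
and define
\[
q(x)=2\ip{x}{Gx},\qquad V(x)=\|x\|^2-\ell q(x),\qquad
\Gamma_G(x)=\|x\|^2+(1-\ell)q(x)+m\|(G^*+aG)x\|^2 .
\]
The functionals $q$ and $V$ are unchanged when $G$ is compressed to a subspace that contains $x$. The functional $\Gamma_G$ can only decrease under such a compression.

\begin{lemma}\label{lem:three}
Let $G=I-E$ with $\|E\|\le1$ act on a finite-dimensional real Hilbert space. Then, for all $y$,
\begin{subequations}
\begin{align}
\|e^{-G}y\|^2&\le V(y),\label{eq:L}\\
V(e^Gy)&\le\Gamma_G(y),\label{eq:S}\\
\Gamma_G(y)&\le\|e^Gy\|^2-\tfrac1{400}\,q(y).\label{eq:K}
\end{align}
\end{subequations}
\end{lemma}

The lemma is proved in Section~\ref{sec:prooflemma}. It yields the main result.

\begin{theorem}\label{th:main}
Assume that the CFL condition \eqref{eq:cfl}, or only the substep condition \eqref{eq:subcfl}, holds with $\nu\le1$. Then the projector-splitting integrator \eqref{eq:psi} is $L^2$-stable for every rank. More precisely,
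\[
\|u^{n+1}\|^2\le\|u^n\|^2-\tfrac1{400}\,q(y_1)\le\|u^n\|^2 .
\]
The Strang version is $L^2$-stable if \eqref{eq:cfl} holds with $\nu\le2$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:three} applies to $G_K$, $G_S$ and $G_L$. Since $y_1\in\mathcal S\subset\mathcal K$, we have
\[
(G_S^*+aG_S)y_1=P_S(G_K^*+aG_K)y_1 ,
\]
and hence $\Gamma_{G_S}(y_1)\le\Gamma_{G_K}(y_1)$. Now use \eqref{eq:L} for $G_L$, \eqref{eq:S} for $G_S$ and \eqref{eq:K} for $G_K$. As $e^{G_K}y_1=y_0$, this gives
\[
\|y_3\|^2\le V(y_2)\le\Gamma_{G_S}(y_1)\le\Gamma_{G_K}(y_1)\le\|y_0\|^2-\tfrac1{400}\,q(y_1).
\]
Each half of the Strang version is a step of this form for $G/2$.
\end{proof}

\begin{remark}
The theorem applies to \eqref{eq:LF} whenever $\lambda_{\max}\Delta t/\Delta x\le1$. This is the discretization for which \cite[Theorem~1]{KEC} shows instability. That instability therefore disappears when the Euler substeps are replaced by exact ones.
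\end{remark}

\subsection{Proof of Lemma~\ref{lem:three}}\label{sec:prooflemma}

Let $\delta(x,x')=\ip{x}{x'}-\ip{Ex}{Ex'}$ and $\delta(x)=\delta(x,x)$. This form is positive semidefinite, and
\[
\delta(x)=q(x)-\|Gx\|^2,\qquad \|G^*x\|^2\le q(x),\qquad 0\le q(x)\le4\|x\|^2 .
\]

\emph{Step 1: the first inequality.} Along $x(t)=e^{\pm tG}y$ we have, by \eqref{eq:circle},
\begin{equation}\label{eq:qgrowth}
\Big|\frac{d}{dt}q(x)\Big|=2\,|\ip{(G+G^*)x}{Gx}|\le4q(x).
\end{equation}
Therefore
\[
\|y\|^2-\|e^{-G}y\|^2=\int_0^1q(e^{-tG}y)\,dt\ge\tfrac14(1-e^{-4})\,q(y)\ge\ell q(y),
\]
which is \eqref{eq:L}.

\emph{Step 2: reduction to two quadratic forms.} Let $\varphi(z)=(e^z-1-z)/z^2$, and put
\[
g=Gy,\qquad k=G^*y,\qquad\psi=\varphi(G)g,\qquad v=g+G\psi .
\]
Then $e^Gy=y+v$, so that
\begin{equation}\label{eq:expand}
\|e^Gy\|^2=\|y\|^2+q(y)+2\ip{k}{\psi}+\|v\|^2,\qquad q(e^Gy)=q(y)+2\ip{g+k}{v}+q(v).
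\end{equation}
With $s=\psi-\ell v$ we obtain
\[
\Gamma_G(y)-V(e^Gy)=m\|k+ag\|^2-2\ip{k+ag}{s}+2\ip{g}{as+\ell v}-V(v).
\]
The first two terms together are at least $-\|s\|^2/m$. Hence \eqref{eq:S} follows if
\begin{equation}\label{eq:QS}
Q_S:=2\ip{g}{as+\ell v}-\|s\|^2/m-V(v)\ge0 .
\end{equation}
Here $V(v)=0.51\|v\|^2+0.49\ip{v}{Ev}$.

Next put $\zeta=\psi-mag$. Since $\|k\|^2\le q(y)$ and $\ell-m=\frac1{16}+\frac1{400}$, we have
\[
\|e^Gy\|^2-\Gamma_G(y)-\tfrac1{400}q(y)\ge\tfrac1{16}q(y)+2\ip{k}{\zeta}+\|v\|^2-ma^2\|g\|^2 .
\]
Note that $\delta(y,\zeta)=\ip{k}{\zeta}+\ip{g}{E\zeta}$. The inequality $\delta(y/4+4\zeta)\ge0$ thus reads
\[
\tfrac1{16}q(y)+2\ip{k}{\zeta}\ge\tfrac1{16}\|g\|^2-2\ip{g}{E\zeta}-16\,\delta(\zeta).
\]
Hence \eqref{eq:K} follows if
\begin{equation}\label{eq:QK}
Q_K:=\|v\|^2-\big(ma^2-\tfrac1{16}\big)\|g\|^2-2\ip{g}{E\zeta}-16\,\delta(\zeta)\ge0 .
\end{equation}
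The adjoint no longer occurs in \eqref{eq:QS} or \eqref{eq:QK}.

\emph{Step 3: approximation by polynomials.} Define $x$ by
\[
g=(0.582+0.2455E+0.0335E^2)\,x .
\]
The operator in parentheses is invertible because $0.2455+0.0335<0.582$. From $\varphi(z)=\int_0^1(1-t)e^{tz}\,dt$ we get $\varphi(I-E)=\sum_{j\ge0}\varphi_j(-E)^j$ with $0<\varphi_j\le e/(j+2)!$. The coefficients are determined by
\[
\varphi_0=e-2,\qquad\varphi_1=3-e,\qquad\varphi_j=e/j!-2\varphi_{j-1}-\varphi_{j-2}\quad(j\ge2).
\]
Multiplying out gives
\[
\psi=(0.418+0.0124E)\,x+\sum_{j\ge0}\eta_jE^jx ,
\]
where, after rounding,
\[
10^5\,(\eta_0,\dots,\eta_7)=(4.00,\,-2.18,\,-3.93,\,-2.36,\,21.87,\,-9.40,\,2.37,\,-0.44).
\]
The bound on $\varphi_j$ gives $\sum_{j\ge8}|\eta_j|<10^{-5}$. Consequently $\sum_j|\eta_j|<\eta:=5\cdot10^{-4}$.

Let a bar denote the quantities that result when the sum $\sum_j\eta_jE^jx$ is dropped. The following coefficients are exact:
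\begin{align*}
\bar v&=(1-0.1601E+0.0211E^2)\,x,\\
\bar s&=(0.173+0.0516245E-0.0051695E^2)\,x,\\
\bar\zeta&=(0.1948612-0.0817247E-0.0128439E^2)\,x .
\end{align*}
Since $\|G\|\le2$ and $\|I-\ell G\|\le1$, we have
\[
\|v-\bar v\|\le2\eta\|x\|,\qquad\|s-\bar s\|\le\eta\|x\|,\qquad\|\zeta-\bar\zeta\|\le\eta\|x\| .
\]
Summing absolute values of coefficients gives
\[
\|g\|\le0.861\|x\|,\quad\|\bar v\|\le1.182\|x\|,\quad\|\bar\zeta\|\le0.29\|x\|,\quad\|ag-\bar s/m\|\le0.62\|x\| .
\]
Moreover, $V$ and $\delta$ both lie between $0$ and $\|\cdot\|^2$. Expanding \eqref{eq:QS} and \eqref{eq:QK} around the barred quantities, we find
\begin{equation}\label{eq:errors}
\begin{aligned}
\bar Q_S-Q_S&\le\big[(2\cdot0.62+4\ell\cdot0.861+4\cdot1.182)\eta+(4+1/m)\eta^2\big]\|x\|^2\le0.0035\|x\|^2,\\
\bar Q_K-Q_K&\le\big[(4\cdot1.182+2\cdot0.861+32\cdot0.29)\eta+16\eta^2\big]\|x\|^2\le0.008\|x\|^2 .
\end{aligned}
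\end{equation}

\emph{Step 4: sums of squares.} Both $\bar Q_S$ and $\bar Q_K$ have the form
\[
\bar Q=\sum_{i,j=0}^3c_{ij}\ip{E^ix}{E^jx},\qquad c_{ij}=c_{ji}.
\]
Given $f\in\R^4$ and $\mu\in\R$, define $N_{00}=c_{00}-f_0^2-\mu$, and otherwise
\[
N_{ij}=N_{i-1,j-1}+c_{ij}-f_if_j ,
\]
where entries with a negative index are zero. Comparing coefficients shows that
\begin{equation}\label{eq:sos}
\bar Q=\mu\|x\|^2+\Big\|\sum_{i=0}^3f_iE^ix\Big\|^2+\sum_{i,j\le2}N_{ij}\,\delta(E^ix,E^jx)+\sum_{\max(i,j)=3}N_{ij}\ip{E^ix}{E^jx}.
\end{equation}
We choose
\begin{align*}
\mu&=0.005, & f&=(-0.0176,\;0.1719,\;-0.0550,\;0.2935) &&\text{for }\bar Q_S,\\
\mu&=0.0085, & f&=(0.0153,\;0.1360,\;-0.6071,\;0.4882) &&\text{for }\bar Q_K .
\end{align*}
The resulting rational numbers are listed below, each with an error of less than $10^{-6}$.
\[
\begin{array}{c|rr|rr}
&\multicolumn{2}{c|}{\bar Q_S}&\multicolumn{2}{c}{\bar Q_K}\\
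ij&c_{ij}&N_{ij}&c_{ij}&N_{ij}\\\hline
00& 0.037830& 0.032520& 0.137020& 0.128286\\
01&-0.021186&-0.018160&-0.126462&-0.128543\\
02& 0.050584& 0.049616& 0.094005& 0.103293\\
11& 0.085302& 0.088273& 0.385174& 0.494964\\
12&-0.007308&-0.016014&-0.267639&-0.313616\\
22& 0.000888& 0.086136& 0.109298& 0.235691\\\hline
03&-0.005170&-0.000004& 0.007475& 0.000006\\
13& 0.000828&-0.000009&-0.036891& 0.000007\\
23&-0.000109& 0.000019& 0.017225&-0.000005\\
33& 0       &-0.000006& 0.002639&-0.000008
\end{array}
\]
Gaussian elimination on the block $(N_{ij})_{i,j\le2}$ has pivots larger than $0.032$, $0.078$, $0.008$ for $\bar Q_S$, and larger than $0.128$, $0.366$, $0.031$ for $\bar Q_K$. Both blocks are therefore positive definite. Since $\delta$ is positive semidefinite, the third term in \eqref{eq:sos} is nonnegative. The last sum has seven terms, each at most $3\cdot10^{-5}\|x\|^2$ in modulus. It follows that
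\[
\bar Q_S\ge0.0047\|x\|^2,\qquad\bar Q_K\ge0.0082\|x\|^2 .
\]
Together with \eqref{eq:errors}, this proves \eqref{eq:QS} and \eqref{eq:QK}. \qed

\subsection{Explicit substeps}

The term $q(y_1)/400$ in Theorem~\ref{th:main} can absorb the errors of a time integrator in the substeps. We have not optimized the tolerance in the next result.

\begin{corollary}\label{cor:explicit}
Replace the exponential in \eqref{eq:psi} by a real stability function $R(z)=e^z(1+z^2\varrho(z))$, where $\varrho$ is analytic and $|\varrho(z)|\le\eps:=3\cdot10^{-6}$ for $|z|\le2$. If \eqref{eq:subcfl} holds with $\nu\le1$, the resulting scheme is $L^2$-stable.
\end{corollary}

\begin{proof}
Let $H$ be one of $G_K$, $G_S$, $G_L$, and let $Y=I+H^2\varrho(\pm H)$. Since $\|H\|\le2$, von Neumann's inequality gives $\|\varrho(\pm H)\|\le\eps$. By \eqref{eq:circle},
\[
|\ip{x}{Yx-x}|=|\ip{H^*x}{\varrho(\pm H)Hx}|\le\eps q(x),\qquad\|Yx-x\|\le2\eps\,q(x)^{1/2}.
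\]
Hence
\[
\|Yx\|^2\le\|x\|^2+3\eps q(x),\qquad|q(Yx)^{1/2}-q(x)^{1/2}|\le4\eps\,q(x)^{1/2},\qquad V(Yx)\le V(x)+5\eps q(x).
\]
With the corresponding operators $Y_K,Y_S,Y_L$, the scheme reads
\[
e^{G_K}y_1=Y_Ky_0,\qquad y_2=Y_Se^{G_S}y_1,\qquad y_3=e^{-G_L}Y_Ly_2 .
\]
By \eqref{eq:qgrowth}, each of $q(y_0)$, $q(e^{G_S}y_1)$ and $q(y_2)$ is at most $55\,q(y_1)$. The chain of inequalities in the proof of Theorem~\ref{th:main} now gives
\[
\|y_3\|^2\le\|y_0\|^2+\Big((3+5+5)\cdot55\,\eps-\tfrac1{400}\Big)q(y_1)\le\|y_0\|^2 .\qedhere
\]
\end{proof}

For the Taylor polynomial of degree $p$ we have $|\varrho|\le e^22^{p-1}/(p+1)!$, so every degree $p\ge12$ is admissible. Likewise, any consistent explicit Runge--Kutta method is admissible if each substep is divided into sufficiently many inner steps. Their number depends on the method only, and not on the mesh, the rank or the data.

\section{$L^2$-stability analysis for $\theta$-methods}\label{sec:theta}

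Let $0\le\theta\le1$. We use the $\theta$-method in the $K$- and $L$-steps, and its inverse in the $S$-step:
\begin{equation}\label{eq:theta}
\begin{aligned}
y_1&=y_0-G_K\big((1-\theta)y_0+\theta y_1\big),\\
y_2&=y_1+G_S\big(\theta y_1+(1-\theta)y_2\big),\\
y_3&=y_2-G_L\big((1-\theta)y_2+\theta y_3\big).
\end{aligned}
\end{equation}
For $\theta=1/2$, all three substeps use the Crank--Nicolson method. For $\theta=0$, only the small $S$-step is implicit. The case $\theta=1$ is the hybrid scheme of \cite{ZH}.

Consider \eqref{eq:Rusanov} with data $u^n=xw^T$, where $w$ is an eigenvector of $A$. The $L$-step then undoes the $S$-step. Thus \eqref{eq:psi} reproduces the exact semi-discrete flow, and \eqref{eq:theta} reproduces the full $\theta$-method. A single-mode analysis therefore suggests unconditional stability for \eqref{eq:psi}, and for \eqref{eq:theta} with $\theta\ge1/2$. For $\theta<1$, the true stability limit of \eqref{eq:theta} is finite.

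\begin{theorem}\label{th:theta}
If \eqref{eq:cfl} or \eqref{eq:subcfl} holds with
\[
2(1-\theta)\nu\le1,
\]
then \eqref{eq:theta} is solvable, determines $y_3$ uniquely once $X^{n+1}$ is chosen, and is $L^2$-stable. If $2(1-\theta)\nu>1$, then for the Rusanov scheme \eqref{eq:Rusanov} with CFL number $\nu$, a suitable $3\times3$ matrix $A$ and any sufficiently large even $N_x$, the ratio $\|u^{n+1}\|/\|u^n\|$ is unbounded over data of rank two.
\end{theorem}

\begin{proof}
\emph{Stability.} Let $Z=I-(1-\theta)G$, with compressions $Z_K,Z_S,Z_L$. By \eqref{eq:circle} for $G_K$ and $G_L$,
\begin{equation}\label{eq:Z}
\|Z_K^*x\|^2\le\ip{x}{Zx},\qquad\|Z_Lx\|^2\le\ip{x}{Zx}\qquad\text{for }x\in\mathcal S .
\end{equation}
The operators $I+\theta G_K$ and $I+\theta G_L$ have inverses of norm at most one. The first two lines of \eqref{eq:theta} give
\[
Z_Sy_2=(I+\theta G_S)y_1=P_S(I+\theta G_K)y_1=P_SZ_Ky_0 .
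\]
By \eqref{eq:Z}, the kernel of $Z_S^*$ is annihilated by $Z_K^*$, so this equation has a solution. The kernel of $Z_S$ is annihilated by $Z_L$, so $y_3=(I+\theta G_L)^{-1}Z_Ly_2$ does not depend on which solution is taken. Testing the equation with $y_2$ yields
\[
\ip{y_2}{Zy_2}=\ip{Z_K^*y_2}{y_0}\le\ip{y_2}{Zy_2}^{1/2}\|y_0\| .
\]
Therefore $\|y_3\|^2\le\|Z_Ly_2\|^2\le\ip{y_2}{Zy_2}\le\|y_0\|^2$.

\emph{Instability.} Let $A=\operatorname{diag}(0,1,0)$, so that $Gu=\nu(Mu+BuA)$. Fix a wave number $\kappa\in(0,\pi)$ of the grid. Let $x_c,x_s,x_a$ be the normalized vectors $(\cos\kappa j)_j$, $(\sin\kappa j)_j$ and $((-1)^j)_j$. For $0<\omega<\pi/2$ and $\gamma>0$, we prescribe the result of the $K$-step as $y_1=X\operatorname{diag}(1,\gamma)W^T$, where
\begin{equation}\label{eq:data}
X=(x_c,\;\cos\omega\,x_s+\sin\omega\,x_a),\qquad W=\begin{pmatrix}1/\sqrt2&0\\1/\sqrt2&0\\0&1\end{pmatrix}.
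\end{equation}
Then $W^TAW=\operatorname{diag}(1/2,0)$ and $X^TMX=\operatorname{diag}(\mu_1,\mu_2)$, with
\[
\mu_1=1-\cos\kappa,\qquad\mu_2=\mu_1\cos^2\omega+2\sin^2\omega .
\]
On the first column of $S$, the operator $G_S$ acts as $\nu C$, where
\[
C=\begin{pmatrix}\mu_1&b/2\\-b/2&\mu_2\end{pmatrix},\qquad b=\sin\kappa\cos\omega .
\]
The first column of $L$ belongs to the speed zero, and on it $G_L$ acts as $\nu\operatorname{diag}(\mu_1,\mu_2)$. Let $R(z)=(1+\theta z)/(1-(1-\theta)z)$. The $S$-step applies $R(G_S)$, and the other two substeps apply the reciprocal function. The upper left entry of $L$ after the step thus gives
\begin{equation}\label{eq:entry}
\|y_3\|\ge\frac{|[R(\nu C)]_{11}|}{\sqrt2\,|R(\nu\mu_1)|},\qquad y_0=R(G_K)y_1 .
\end{equation}

Put $\sigma=1/((1-\theta)\nu)<2$ and $\gamma=1$. Take $\kappa=2\pi/N_x$ so small that $\mu_1<\sigma$. The matrix $y_1$ lies in a fixed invariant subspace of $G_K$ on which $G_K/\nu$ has only the eigenvalues $\mu_1\pm\frac i2\sin\kappa$, $\mu_1$ and $2$. None of them equals $\sigma$, so $y_0$ is bounded uniformly in $\omega$. On the other hand,
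\[
[R(\nu C)]_{11}=-\frac{\theta}{1-\theta}+\frac{\sigma}{1-\theta}\,\frac{\sigma-\mu_2}{\det(C-\sigma I)},\qquad
\det(C-\sigma I)=(\mu_1-\sigma)(\mu_2-\sigma)+\frac{b^2}4 .
\]
The determinant is an affine function of $\cos^2\omega$. It is positive where $\mu_2=\sigma$, and negative at $\omega=\pi/2$. It therefore has exactly one zero $\omega_*$, and $\mu_2>\sigma$ there. Hence $\|y_3\|\to\infty$ as $\omega\to\omega_*$.
\end{proof}

\begin{remark}
For Crank--Nicolson substeps, the limit is exactly the classical condition $\nu\le1$. For $\theta=0$ it is $\nu\le1/2$. The Strang version with $\theta=0$ is therefore a first-order scheme with forward Euler $K$- and $L$-steps that is stable for $\nu\le1$. It does not need the additional viscosity of \cite{KEC}.
\end{remark}

\section{Limits of stability for exact substeps}\label{sec:limits}

We now show that the hypothesis of Theorem~\ref{th:main} cannot be removed, and that its constant cannot be improved by much.

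\begin{theorem}\label{th:sharp}
The integrator \eqref{eq:psi} has the following properties.
\begin{itemize}
\item[(a)] There is a dissipative problem and a step of rank one that satisfies \eqref{eq:subcfl} with $\nu=9/8$ and increases the norm.
\item[(b)] There is a problem that satisfies \eqref{eq:cfl} with $\nu=2$ and a step of rank two that increases the norm.
\item[(c)] Consider the Rusanov scheme \eqref{eq:Rusanov} with $A=\operatorname{diag}(0,1,0)$ and $N_x$ a multiple of $12$. For every sufficiently large $\nu$, there are data of rank two with $\|u^{n+1}\|\ge e^{3\nu/4}\|u^n\|$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $G=\nu\widehat G$, and denote the matrix units by $e_{ij}$. In each case we prescribe $y_1$ and put $y_0=e^{G_K}y_1$.

(a) In $\R^{2\times2}$ take $y_1=e_{11}$, so that $\mathcal K=\operatorname{span}(e_{11},e_{21})$ and $\mathcal L=\operatorname{span}(e_{11},e_{12})$. In these bases let
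\[
\widehat G_K=\begin{pmatrix}\eps^2/2&-0.97\eps\\0.4\eps&0.4\end{pmatrix},\qquad
\widehat G_L=2nn^T,\qquad n=\Big(\frac\eps2,\sqrt{1-\frac{\eps^2}4}\Big)^T .
\]
The upper left entries agree. Let $\Sigma$ be the symmetric part of the entries of $\widehat G$ defined so far, indexed by $e_{11},e_{21},e_{12}$. Couple $e_{21}$ and $e_{12}$ symmetrically with the value $\Sigma_{12}\Sigma_{13}/\Sigma_{11}$, and set all remaining entries to zero. The Schur complement of $\Sigma_{11}$ is then diagonal and nonnegative for small $\eps$, so the problem is dissipative.

The operator $I-\widehat G_L$ is a reflection. Furthermore,
\[
\widehat G_K+\widehat G_K^T-\widehat G_K^T\widehat G_K=
\begin{pmatrix}0.84\eps^2+O(\eps^4)&-0.73\eps+O(\eps^3)\\-0.73\eps+O(\eps^3)&0.64+O(\eps^2)\end{pmatrix}
\]
is positive definite for small $\eps$, because $0.73^2<0.84\cdot0.64$. Hence \eqref{eq:subcfl} holds. For $\nu=9/8$, the identity \eqref{eq:expand} gives
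\[
\|y_0\|^2=1+\eps^2\big[\nu+(e^{0.45}-1)^2-4.85\,(e^{0.45}-1.45)\big]+O(\eps^3).
\]
The bracket is smaller than $\nu-0.2508$. In contrast,
\[
\|y_3\|^2=e^{\nu\eps^2}\Big(1-\frac{1-e^{-4\nu}}4\,\eps^2\Big)\ge1+\eps^2(\nu-0.25)+O(\eps^4).
\]

(b) In $\R^{3\times3}$ consider the orthonormal matrices
\[
p_0=\frac{e_{11}+e_{22}}{\sqrt2},\qquad p_1=\frac{e_{12}-\sqrt2\,e_{31}}{\sqrt3},\qquad
p_2=\frac{\sqrt2\,e_{12}+e_{31}}{\sqrt3},\qquad p_3=e_{13},
\]
and let $n=(\sqrt3\,p_2+p_3)/2$. Define $I-\widehat G$ as the rotation by the angle $-\eps$ in the plane of $(p_0,p_1)$, composed with the reflection $I-2n\ip{n}{\cdot}$. This operator is orthogonal, so \eqref{eq:cfl} holds.

Take $y_1=p_0$, and let $X$ and $W$ consist of the first two unit vectors. With $\hat q(x)=2\ip{x}{\widehat Gx}$ and $\nu=2$,
\[
\|y_3\|^2-\|y_0\|^2=\int_0^2\Big[\hat q\big(e^{t\widehat G_S}y_1\big)-\hat q\big(e^{t\widehat G_K}y_1\big)-\hat q\big(e^{-t\widehat G_L}y_2\big)\Big]dt .
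\]
Each of the three paths has the form $p_0+\eps z(t)+O(\eps^2)$. Along it,
\[
\hat q=\eps^2\big(1+\tfrac23\xi^2\big)+O(\eps^3),\qquad\xi=\sqrt6\,\ip{n}{z}.
\]
On the $K$-path, $z=tp_1$ and $\xi=0$. For the other two paths we use $P_Sp_1=P_Lp_1=e_{12}/\sqrt3$ and $\ip{n}{e_{12}}=1/\sqrt2$, together with $\|P_Sn\|^2=1/2$ and $\|P_Ln\|^2=3/4$. This gives $\dot\xi=1+\xi$ on the $S$-path and $\dot\xi=-1-\frac32\xi$ on the $L$-path. Thus
\[
\xi_S=e^t-1,\qquad\xi_L=\big(e^2-\tfrac13\big)e^{-3t/2}-\tfrac23 .
\]
Direct integration yields $\int_0^2\xi_S^2\,dt>16$ and $\int_0^2\xi_L^2\,dt<11.5$. For small $\eps$ we conclude that
\[
\|y_3\|^2-\|y_0\|^2\ge\eps^2\big(\tfrac23\cdot4.5-2\big)+O(\eps^3)>0 .
\]

(c) Use \eqref{eq:data} with $\kappa=\pi/6$, $\omega=\pi/4$ and $\gamma=e^{-2\nu}$. Formula \eqref{eq:entry} holds with $R(z)=e^z$, and $\|y_0\|^2\le e^{2\nu\mu_1}+1$. Here $\mu_1=0.1339\ldots$, and $C$ has the eigenvalues $\sigma_-=0.168\ldots$ and $\sigma_+=1.032\ldots$. Moreover,
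\[
[e^{\nu C}]_{11}=\frac{(\mu_1-\sigma_-)e^{\nu\sigma_+}-(\mu_1-\sigma_+)e^{\nu\sigma_-}}{\sigma_+-\sigma_-}.
\]
For large $\nu$, the amplification is therefore at least a positive constant times $e^{\nu(\sigma_+-2\mu_1)}$. Since $\sigma_+-2\mu_1>0.76$, the claim follows.
\end{proof}

\begin{remark}
Theorems~\ref{th:main} and~\ref{th:sharp} place the optimal constant for exact substeps between $1$ and $9/8$ under the substep condition \eqref{eq:subcfl}. Under the global condition \eqref{eq:cfl} it lies between $1$ and $2$. We have not determined the exact values.
\end{remark}

One might hope that dissipativity alone suffices if $\Delta t\|F\|$ is small. This is false, and the growth persists over arbitrarily many steps.

\begin{theorem}\label{th:blowup}
On $\R^{2\times2}$ consider the dissipative problem
\[
\dot u=\Omega u-u\Omega-(u-u^T),\qquad\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
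\]
For every sufficiently small $\Delta t>0$ there are data of rank one for which \eqref{eq:psi} gives
\[
\|u^n\|=\lambda^n\|u^0\|\quad\text{for all }n,\qquad\log\lambda=\frac{\Delta t^3}{12}+O(\Delta t^4)>0 .
\]
\end{theorem}

\begin{proof}
Dissipativity follows from $\ip{u}{F(u)}=-\|u-u^T\|^2/2$. For $u=xSw^T$ with unit vectors $x$ and $w$, and with $L$ written as a column, the three equations are
\[
\dot K=\Omega K-(I-ww^T)K,\qquad\dot S=\big(1-(x^Tw)^2\big)S,\qquad\dot L=\Omega L-(I-xx^T)L .
\]
Let $\rho$ be the length of $K$, and let $\vartheta$ be the oriented angle from $w$ to $K$. Then
\[
\dot\vartheta=1-\sin\vartheta\cos\vartheta,\qquad\dot\rho=-\rho\sin^2\vartheta .
\]
The same equations hold for the length of $L$ and the angle from $x$ to $L$. Define $\beta>0$ by
\[
\int_{-\beta}^{\beta}\frac{d\vartheta}{1-\sin\vartheta\cos\vartheta}=\Delta t ,
\]
so that $\beta=\Delta t/2+O(\Delta t^3)$. Start with $S>0$ and with the angle $-\beta$ from $w$ to $x$. The $K$-step turns this angle into $\beta$. The $L$-step thus also starts at the angle $-\beta$ and ends at $\beta$. This restores the initial angle between $w$ and $x$. Every step therefore multiplies the norm by the same factor $\lambda$, and
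\[
\log\lambda=\int_{-\beta}^{\beta}\frac{\sin^2\beta-2\sin^2\vartheta}{1-\sin\vartheta\cos\vartheta}\,d\vartheta=\frac23\beta^3+O(\beta^4).\qedhere
\]
\end{proof}

If this right-hand side is divided by $\Delta x$, the growth factor per step depends on $\Delta t/\Delta x$ only. For any small fixed value of this ratio, the numerical solution at a fixed time is then unbounded as $\Delta x\to0$.

\section{An unconditionally stable variant}\label{sec:uncond}

High-order upwind discretizations are typically dissipative, but do not satisfy \eqref{eq:cfl} uniformly in the mesh size. In view of Theorem~\ref{th:blowup}, a stability result for all dissipative problems requires a modified integrator. Write $F=J-D$, where $J$ is skew-adjoint and $D$ is self-adjoint and positive semidefinite.

Let $\Phi^J_\tau$ be the Strang version of \eqref{eq:psi} for the right-hand side $J$ and the step size $\tau$. Let $\Phi^D_\tau$ be the Strang version for $-D$, with the exponential in both $S$-steps replaced by
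\[
\chi(z)=1+z+\frac{z^2}{2+4z}.
\]
The $K$- and $L$-steps are solved exactly. We define
\begin{equation}\label{eq:variant}
u^{n+1}=\Phi^J_{\Delta t/2}\circ\Phi^D_{\Delta t}\circ\Phi^J_{\Delta t/2}\,(u^n).
\end{equation}
This scheme keeps the rank fixed and does not augment the bases.

\begin{theorem}\label{th:uncond}
For every linear dissipative $F$, every rank and every $\Delta t>0$, the scheme \eqref{eq:variant} is $L^2$-stable. It conserves the norm if $D=0$. It is of order two for the DLRA equation on compact sets of matrices of rank $r$.
\end{theorem}

\begin{proof}
Compressions of $J$ are skew-adjoint, so every substep of $\Phi^J$ conserves the norm. For $z\ge0$ we have
\[
\chi(z)^2=(1+z)^2+z^2\Big(\frac{1+z}{1+2z}+\frac{z^2}{4(1+2z)^2}\Big)\le1+2z+2z^2\le e^{2z}.
\]
Consider one half of $\Phi^D_{\Delta t}$, for which $G=\Delta t\,D/2$. The spectral theorem for $G_S$ and for $G_K$, together with $\|G_Sy_1\|\le\|G_Ky_1\|$, gives
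\[
\|y_3\|^2\le\|\chi(G_S)y_1\|^2\le\|y_1\|^2+2\ip{y_1}{Gy_1}+2\|G_Ky_1\|^2\le\|e^{G_K}y_1\|^2=\|y_0\|^2 .
\]
This proves stability.

The Strang projector-splitting integrator has classical order two \cite{LO}. Since $\chi(z)=e^z+O(z^3)$, the modified $S$-steps change it by $O(\Delta t^3)$ per step. The DLRA vector field is the tangential projection of $F$, and hence the sum of the projections of $J$ and $-D$. The Strang composition \eqref{eq:variant} of second-order methods for these two fields is again of order two.
\end{proof}

\begin{remark}
The order in Theorem~\ref{th:uncond} is meant in the classical sense. The error constant may depend on $F$ and on the smallest singular value, as it does for the original Strang version \cite{Zhang}. None of the stability conditions in this paper depends on the singular values.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Agler} J.~Agler. The Arveson extension theorem and coanalytic models. \emph{Integral Equations Operator Theory}, 5:608--631, 1982.
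\bibitem{CL} G.~Ceruti and C.~Lubich. An unconventional robust integrator for dynamical low-rank approximation. \emph{BIT Numer. Math.}, 62:23--44, 2022.
\bibitem{EL} L.~Einkemmer and C.~Lubich. A low-rank projector-splitting integrator for the Vlasov--Poisson equation. \emph{SIAM J. Sci. Comput.}, 40:B1330--B1360, 2018.
\bibitem{KNV} Y.~Kazashi, F.~Nobile, and E.~Vidli\v{c}kov\'a. Stability properties of a projector-splitting scheme for dynamical low rank approximation of random parabolic equations. \emph{Numer. Math.}, 149:973--1024, 2021.
\bibitem{KLW} E.~Kieri, C.~Lubich, and H.~Walach. Discretized dynamical low-rank approximation in the presence of small singular values. \emph{SIAM J. Numer. Anal.}, 54:1020--1038, 2016.
\bibitem{KL} O.~Koch and C.~Lubich. Dynamical low-rank approximation. \emph{SIAM J. Matrix Anal. Appl.}, 29:434--454, 2007.
\bibitem{KEC} J.~Kusch, L.~Einkemmer, and G.~Ceruti. On the stability of robust dynamical low-rank approximations for hyperbolic problems. \emph{SIAM J. Sci. Comput.}, 45:A1--A24, 2023. Theorem numbers refer to arXiv:2107.07282, July 2021.
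\bibitem{LO} C.~Lubich and I.~V. Oseledets. A projector-splitting integrator for dynamical low-rank approximation. \emph{BIT Numer. Math.}, 54:171--188, 2014.
\bibitem{UZ} A.~Uschmajew and A.~Zeiser. A stable rank-adaptive step-and-truncate finite volume method for Vlasov transport on domains with piecewise linear boundaries. arXiv:2609.02721, 2026.
\bibitem{Zhang} S.~Zhang. A counterexample to robust second-order convergence of the Strang projector-splitting integrator. arXiv:2608.12893, 2026.
\bibitem{ZH} S.~Zhang and J.~Hu. On the stability of the low-rank projector-splitting integrators for hyperbolic and parabolic equations. arXiv:2507.15192.
\bibitem{ZH2} S.~Zhang and J.~Hu. Robust high-order projector-splitting integrators. arXiv:2608.17157, 2026.
\end{thebibliography}

\end{document}
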